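\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vtau}{\boldsymbol{\tau}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\norm}[1]{\left\|#1\right\|}

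\title{Row Sampling by Block Scores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Miller and Peng showed that an $n\times d$ matrix $\mA$ can be spectrally
approximated by $O(d\log d\,\epsilon^{-2})$ of its rescaled rows in
$O(\nnz(\mA)+d^{\omega+\theta}\epsilon^{-2})$ time, for any $\theta>0$.
We give a short proof of this theorem, valid for all $n$ and $\epsilon$.

The algorithm is one loop. It compresses each block of rows to a few random
combinations, computes the leverage scores of the compressed matrix exactly,
samples each row by the score of its block, and repeats with smaller blocks.
Apart from the usual sampling bound, the analysis needs only one test vector
per row and a moment of a ratio of two chi-square variables. It uses no subspace
embedding theorem, no Johnson--Lindenstrauss estimation and no comparison of
pseudoinverses.
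\end{abstract}

\section{Introduction}
\label{sec:intro}

In least squares regression we are given an $n\times d$ matrix $\mA$ and a
vector $\vb$, and look for
\[
\min_{\vx}\ \norm{\mA\vx-\vb}_2 .
\]
When $n$ is much larger than $d$, most rows can be discarded. Sampling
$O(d\log d)$ of them according to their leverage scores nearly preserves the
problem \cite{DMM06,SS08}. The difficulty is that computing these scores
directly costs as much as the regression itself.

Li, Miller and Peng \cite{LMP13} found such a sample in input sparsity time.
They compress $\mA$ to a sequence of shorter and shorter matrices, and then pass
estimates of the scores back up the sequence. Two other routes to the result
are known. The first applies a sparse subspace embedding
\cite{CW13,NN13,Coh16,Hei26} and estimates the scores from the embedded
matrix \cite{DMMW12}. Its main work lies in the embedding theorem.
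The second, due to Cohen, Lee, Musco, Musco, Peng and Sidford \cite{CLM15},
is the simplest earlier proof that we know. A leave-one-out argument shows that
a uniform sample of the rows gives useful overestimates, and this sample is
approximated recursively. A further modification then removes the logarithmic
factors on $\nnz(\mA)$.

All three routes measure the rows of a tall matrix against a second, short
matrix. They must therefore relate the two matrices, and they need a
Johnson--Lindenstrauss (JL) projection to take the measurements quickly.
Here we avoid this step: a leverage score is only ever computed for a
row of a short matrix, with respect to that same matrix, and exactly.
Table~\ref{table:compare} lists what each proof needs.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
& Main lemma & Computation of scores\\
\hline
Li et al.\ \cite{LMP13} & comparison of pseudoinverses & JL estimates\\
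\hline
Sparse embeddings \cite{NN13,Coh16} & subspace embedding theorem & JL estimates\\
\hline
Cohen et al.\ \cite{CLM15} & leave-one-out bound & JL estimates, null space test\\
\hline
\textbf{This paper} & moment of a chi-square ratio & from the definition\\
\hline
\end{tabular}
\caption{Ingredients of the proofs, besides matrix concentration for the
sampling step and dense linear algebra, which all of them use.}
\label{table:compare}
\end{table}

We keep the block compression of \cite{LMP13}. The change is to start with very
large blocks, so that the compressed matrix is short from the first round on,
and to shrink the blocks as sampling shrinks the matrix.

\section{Overview}
\label{sec:overview}

We write $\mB\approx_\epsilon\mA$ if
\[
(1-\epsilon)\norm{\mA\vx}_2^2\le\norm{\mB\vx}_2^2\le(1+\epsilon)\norm{\mA\vx}_2^2
\qquad\forall\vx\in\mathbb{R}^d .
\]
This implies the same inequalities without the squares. Our goal is the main
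theorem of \cite{LMP13} (Theorems 2.1 and 4.14 there).

\begin{theorem}
\label{thm:main}
Fix constants $c,\theta>0$. There is an algorithm that takes an $n\times d$
matrix $\mA$ and $\epsilon\in(0,1)$, runs in
$O(\nnz(\mA)+d^{\omega+\theta}\epsilon^{-2})$ time, and with probability at
least $1-d^{-c}$ returns a matrix $\mB\approx_\epsilon\mA$ made of
$O(d\log d\,\epsilon^{-2})$ rescaled rows of $\mA$.
\end{theorem}

Split the rows into blocks of size $g$, and replace each block by $O(1)$
Gaussian combinations of its rows. Give each original row the total leverage
score of its block in the compressed matrix. These \emph{block scores} sum to
at most $gd$, because the leverage scores of any matrix sum to at most $d$.
They are also unlikely to be much too small. A leverage score is attained in a
single direction $\vx$, and in one fixed direction the compression only
multiplies the weight of each block by a chi-square variable.

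Let $R\approx d^{\theta/3}$ be a safety factor, and let
$K=O(\epsilon^{-2}\log d)$ be the usual oversampling rate. Sampling by block
scores leaves $O(KRgd)$ rows, however many we started with. Taking
$g=R^L,\dots,R$ in turn, and finishing with exact scores, gives the row counts
\[
n\ \xrightarrow{\ g=R^L\ }\ O(KdR^{L+1})\ \xrightarrow{\ g=R^{L-1}\ }\ \cdots\
\xrightarrow{\ g=R\ }\ O(KdR^2)\ \xrightarrow{\ \text{exact}\ }\ O(Kd).
\]
We choose the constant $L$ so that $R^L\ge d^2$. The first round then has at
most $\lceil n/d^2\rceil$ blocks and every later round has $O(KdR^2)$, so dense
linear algebra is affordable throughout.

Several of these ideas come from earlier work. The compression, and the fact
that scaled block scores bound leverage scores, are Definition 4.7 and
Corollary 4.12 of \cite{LMP13}. Ghadiri et al.\ \cite[Section 2.2.2]{GLP24} use
a variational witness to show that sketching does not greatly lower block
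leverage scores in a distributed setting. Theirs is the closest argument to our
Lemma~\ref{lem:block}. Padmanabhan, Woodruff and Zhang \cite{PWZ23} bound
$\ell_p$ sensitivities through compressed blocks, measured against a subspace
embedding computed beforehand. Cheung, Kwok and Lau \cite[Theorem 2.7]{CKL12}
find linearly independent columns by repeatedly compressing, solving the small
problem exactly, and keeping the columns that contributed. Our loop is a spectral
analogue of theirs. What we add is the moment form of the block score bound, and
the observation that with decreasing block sizes this bound and sampling
already give Theorem~\ref{thm:main}.

Our aim is only a simpler proof. Additive terms smaller than $d^{\omega+\theta}$
are known \cite{CCKW22,CSWZ23}, and unlike \cite{CLM15} we mix rows in the
intermediate computations. We do not revisit the $\ell_p$ algorithms
that \cite{LMP13} builds on top of Theorem~\ref{thm:main}.

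\section{Preliminaries}
\label{sec:prelim}

The $i$th row of $\mA$ is the row vector $\va_i$. For matrices, $\norm{\cdot}$
is the spectral norm and $\norm{\cdot}_F$ the Frobenius norm. The input is given
by its non-zero entries, and we discard zero rows, so $n\le\nnz(\mA)$.
We assume $d\ge2$, since for $d=1$ the probability bound in
Theorem~\ref{thm:main} is vacuous. We assume nothing about the rank of $\mA$.

Operations on real numbers, and Gaussian or uniform draws, take unit time.
We let $\omega\in(2,3]$ be such that $d\times d$ matrices can be multiplied in
$O(d^\omega)$ time. (If $\omega$ is read as the infimum of such exponents,
$\theta$ absorbs the difference.) In the same time one can invert a $d\times d$
matrix, or find a maximal independent set of its columns \cite{BH74,IMH82}.
Hidden constants depend only on $c$ and $\theta$.

Given a positive vector $\tilde\vtau$ and a rate $K$, the routine
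$\textsc{Sample}(\mA,\tilde\vtau,K)$ keeps each row independently with
probability $p_i=\min\{1,K\tilde\tau_i\}$, and divides it by $\sqrt{p_i}$ if it
is kept. It takes $O(\nnz(\mA))$ time and never increases the number of non-zeros.
We analyze it with the matrix Bernstein inequality.

\begin{fact}[{\cite[Theorem 1.4]{Tro12}}]
\label{fact:bernstein}
Let $\mX_i$ be finitely many independent symmetric random matrices of a common
dimension at most $d$, with $\E\mX_i=\mathbf{0}$, $\norm{\mX_i}\le M$ and
$\norm{\sum_i\E\mX_i^2}\le V$. Then for $t>0$,
\[
\Pr\Big[\Big\|\sum_i\mX_i\Big\|\ge t\Big]\le 2d\exp\Big(-\frac{t^2/2}{V+Mt/3}\Big).
\]
\end{fact}

\section{Row Sampling for $\ell_2$}
\label{sec:algo}

The leverage scores of $\mA$ are
$\tau_i=\tau_i(\mA)=\va_i(\mA^T\mA)^{\dagger}\va_i^T$, where $\dagger$ denotes
the pseudoinverse. We use three standard properties.

\begin{fact}
\label{fact:leverage}
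For any non-zero $n\times d$ matrix $\mA$:
\begin{enumerate}
\item\label{part:sum} $\sum_i\tau_i\le d$.
\item\label{part:max} $\tau_i=\max_{\vx:\,\mA\vx\ne\mathbf{0}}\ (\va_i\vx)^2/\norm{\mA\vx}_2^2$.
\item\label{part:time} All the $\tau_i$ can be computed exactly in $O((n+d)d^{\omega-1})$ time.
\end{enumerate}
\end{fact}

Next is the leverage score sampling bound of \cite{SS08}. We allow the estimates
to be too small occasionally, which spares us a union bound over the $n$ rows.

\begin{lemma}
\label{lem:sample}
Let $\eta,\delta\in(0,1)$, $T\ge1$ and $K=12\eta^{-2}\ln(6d/\delta)$.
Let $\tilde\vtau$ be a random vector that is almost surely positive and has
$\norm{\tilde\vtau}_1\le T$. Suppose that the ratios $\rho_i=\tau_i/\tilde\tau_i$ satisfy
\begin{equation}
\label{eq:rare}
\E\big[\rho_i\mathbf{1}_{\rho_i>1}\big]\le\delta/d\qquad\text{for every }i.
\end{equation}
Then with probability at least $1-\delta$, the matrix
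$\mB=\textsc{Sample}(\mA,\tilde\vtau,K)$ has at most $2KT$ rows and satisfies
$\mB\approx_\eta\mA$.
\end{lemma}

Both statements are proved in Appendix~\ref{sec:deferred}.

\subsection{Block Scores}

\begin{definition}
\label{def:block}
For positive integers $g$ and $q$, $\textsc{BlockScores}(\mA,g,q)$ is the
following procedure.
\begin{enumerate}
\item Split $\mA$ into consecutive blocks $\mA_1,\mA_2,\dots$ of $g$ rows each.
The last block may be shorter.
\item Compute $\mY_j=\mG_j\mA_j$, where each $\mG_j$ has $4q$ rows and all
entries are independent $\mathcal{N}(0,1)$ variables. Stack the $\mY_j$ to form $\mY$.
\item Compute the leverage scores of $\mY$. Return the vector $\vs$ in which,
for each row $i$ of block $\mA_b$, the entry $s_i$ is the sum of these scores
over the rows of $\mY_b$.
\end{enumerate}
\end{definition}

For constant $q$ this takes $O(\nnz(\mA)+(n/g+d)d^{\omega-1})$ time, by
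Fact~\ref{fact:leverage}(\ref{part:time}).

\begin{lemma}
\label{lem:block}
The vector $\vs$ is almost surely positive, $\norm{\vs}_1\le gd$, and
\[
\E\big[(\tau_i/s_i)^q\big]\le 2^q\qquad\text{for every row $i$ of $\mA$.}
\]
\end{lemma}

\begin{proof}
The scores of $\mY$ sum to at most $d$, and each is counted at most $g$ times
in $\norm{\vs}_1$.

Fix a row $i$, and let $b$ be its block. By
Fact~\ref{fact:leverage}(\ref{part:max}) there is an $\vx$ with
$\norm{\mA\vx}_2=1$ and $(\va_i\vx)^2=\tau_i>0$. Write
$\mA_j\vx=\sqrt{w_j}\,\vv_j$ with $\vv_j$ a unit vector, so that $\sum_jw_j=1$ and
$w_b\ge\tau_i$. Then $\norm{\mY_j\vx}_2^2=w_jZ_j$, where the
$Z_j=\norm{\mG_j\vv_j}_2^2$ are independent chi-square variables with $4q$
degrees of freedom. Apply Fact~\ref{fact:leverage}(\ref{part:max}) to $\mY$,
testing each row of $\mY_b$ with this same $\vx$. Almost surely,
\[
s_i\ \ge\ \frac{\norm{\mY_b\vx}_2^2}{\norm{\mY\vx}_2^2}
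\ \ge\ \frac{\tau_iZ_b}{\sum_jw_jZ_j}\ >\ 0 .
\]
By convexity,
\[
(\tau_i/s_i)^q\le\Big(\sum_jw_j\,Z_j/Z_b\Big)^q\le\sum_jw_j\,(Z_j/Z_b)^q .
\]
It remains to check that $\E(Z_j/Z_b)^q\le2^q$. This is clear for $j=b$.
For $j\ne b$, independence and the chi-square moments
$\E Z_j^t=2^t\,\Gamma(2q+t)/\Gamma(2q)$, valid for $t>-2q$, give
\[
\E(Z_j/Z_b)^q=\frac{\Gamma(3q)\,\Gamma(q)}{\Gamma(2q)^2}
=\prod_{m=0}^{q-1}\frac{2q+m}{q+m}\le2^q .\qedhere
\]
\end{proof}

\subsection{Iterative Algorithm}

Algorithm~\ref{alg:main} uses the parameters
\begin{gather*}
R=\lceil d^{\theta/3}\rceil,\qquad L=\lceil6/\theta\rceil,\qquad
\eta=\frac{\epsilon}{2(L+1)},\qquad\delta=\frac{d^{-c}}{L+1},\\
q=\lceil\log_R(d/\delta)\rceil,\qquad K=12\eta^{-2}\ln(6d/\delta).
\end{gather*}
Thus $L$ and $q$ are $O(1)$, $K=O(\epsilon^{-2}\log d)$, and $R^L\ge d^2$.

\begin{algorithm}[ht]
\caption{Row Sampling by Block Scores}
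\label{alg:main}
\underline{Input:} $n\times d$ matrix $\mA$, error $\epsilon$, constants $c$ and $\theta$.

\underline{Output:} $\mB\approx_\epsilon\mA$ with $O(d\log d\,\epsilon^{-2})$ rows.
\begin{algorithmic}[1]
\STATE $\mB\gets\mA$
\FOR{$l=L,L-1,\dots,1$}
\STATE $\mB\gets\textsc{Sample}\big(\mB,\ 2R\cdot\textsc{BlockScores}(\mB,R^l,q),\ K\big)$
\ENDFOR
\RETURN $\textsc{Sample}(\mB,\vtau(\mB),K)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call the last line round $0$. We apply Lemma~\ref{lem:sample} to each round,
conditioned on the matrix that enters it. In round $l\ge1$,
Lemma~\ref{lem:block} shows that the estimates sum to at most $T=2dR^{l+1}$, and that
\[
\E\big[\rho_i\mathbf{1}_{\rho_i>1}\big]\le\E\rho_i^q\le R^{-q}\le\delta/d .
\]
In round $0$ we have $T=d$ and $\rho_i=1$, so \eqref{eq:rare} holds there too.
Hence, with probability at least $1-(L+1)\delta=1-d^{-c}$, every round
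has error at most $\eta$ and leaves at most $2KT$ rows. Assume this happens.

The output then consists of at most $2Kd=O(d\log d\,\epsilon^{-2})$ rescaled
rows of $\mA$. Its error is at most $\epsilon$, since
$(1-\eta)^{L+1}\ge1-\epsilon$ and $(1+\eta)^{L+1}\le e^{\epsilon/2}\le1+\epsilon$.

For the running time, note that $\nnz(\mB)\le\nnz(\mA)$ throughout. So if
$n_l$ rows enter round $l\ge0$, that round costs
\[
O\big(\nnz(\mA)+(n_l/R^l+d)\,d^{\omega-1}\big).
\]
For $l=L$ we have $n_l/R^l\le n/d^2$, and the cost is $O(\nnz(\mA)+d^\omega)$
because $\omega\le3$ and $n\le\nnz(\mA)$. For $l<L$ the previous round left
$n_l\le4KdR^{l+2}$ rows, and the cost is
\[
O(\nnz(\mA)+KR^2d^\omega)=O(\nnz(\mA)+d^{\omega+\theta}\epsilon^{-2}).
\]
There are $L+1=O(1)$ rounds. Stopping as soon as a round leaves too many rows
makes this time bound hold on every run.
\end{proof}

\appendix

\section{Deferred Proofs from Section~\ref{sec:algo}}
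\label{sec:deferred}

Let the columns of $\mU$ be an orthonormal basis of the column space of $\mA$,
and let $\vu_i$ be the rows of $\mU$. Then $\sum_i\vu_i^T\vu_i=\mI$, and
$\tau_i=\norm{\vu_i}_2^2$ because $\mA(\mA^T\mA)^\dagger\mA^T=\mU\mU^T$.
The vectors $\mA\vx$ are exactly the vectors $\mU\vz$. When $\mA\vx=\mU\vz$ we
have $\va_i\vx=\vu_i\vz$ and $\norm{\mA\vx}_2=\norm{\vz}_2$.

\begin{proof}[Proof of Fact~\ref{fact:leverage}]
Part~\ref{part:sum} says that $\norm{\mU}_F^2=\operatorname{rank}\mA\le d$.
Part~\ref{part:max} says that
$\norm{\vu_i}_2^2=\max_{\vz\ne\mathbf{0}}(\vu_i\vz)^2/\norm{\vz}_2^2$,
which is Cauchy--Schwarz.

For Part~\ref{part:time}, form $\mA^T\mA$ with $\lceil n/d\rceil$ products of
$d\times d$ matrices, and find a maximal independent set of its columns. Since
$\mA$ and $\mA^T\mA$ have the same null space, the corresponding columns of
$\mA$ are a basis of its column space. Deleting the other columns changes no
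score and makes $\mA^T\mA$ invertible. Compute $\mA(\mA^T\mA)^{-1}$ with one
inversion and $\lceil n/d\rceil$ more products. The inner product of its $i$th
row with $\va_i$ is $\tau_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Condition on $\tilde\vtau$. Let $\xi_i$ indicate that row $i$ is kept, and put
$\mX_i=(\xi_i/p_i-1)\vu_i^T\vu_i$. When $\mA\vx=\mU\vz$ we have
$\norm{\mB\vx}_2^2-\norm{\mA\vx}_2^2=\vz^T(\sum_i\mX_i)\vz$, so
$\norm{\sum_i\mX_i}\le\eta$ implies $\mB\approx_\eta\mA$.
The $\mX_i$ are independent with mean zero. If $p_i=1$ then $\mX_i=\mathbf{0}$,
and otherwise $\tau_i/p_i=\rho_i/K$. In both cases
\[
\norm{\mX_i}\le\frac{\rho_i}{K},\qquad
\E\mX_i^2\preceq\frac{\rho_i}{K}\,\vu_i^T\vu_i .
\]
Write $\sum_i\mX_i=\mS+\mS'$, where $\mS$ collects the terms with $\rho_i\le1$.
We bound three ways to fail.

First, Fact~\ref{fact:bernstein} with $M=V=1/K$ gives
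$\Pr[\norm{\mS}\ge\eta/2]\le2d\,e^{-K\eta^2/12}=\delta/3$.

Second, the cross terms in $\E\norm{\mS'}_F^2$ vanish, so
\[
\E\norm{\mS'}_F^2=\sum_{i:\,\rho_i>1}\operatorname{tr}\E\mX_i^2
\le\frac1K\sum_i\tau_i\,\rho_i\mathbf{1}_{\rho_i>1}.
\]
Averaged over $\tilde\vtau$, this is at most $\delta/K$, by \eqref{eq:rare} and
$\sum_i\tau_i\le d$. Markov's inequality gives the unconditional bound
$\Pr[\norm{\mS'}\ge\eta/2]\le4\delta/(K\eta^2)\le\delta/3$.

Third, $\sum_ip_i\le KT$. Fact~\ref{fact:bernstein} for the scalars $\xi_i-p_i$,
with $M=1$ and $V=t=KT$, shows that more than $2KT$ rows are kept with
probability at most $2d\,e^{-3KT/8}\le\delta/3$.
\end{proof}

\end{document}
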